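\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath,amssymb}
\title{The Lazarsfeld--Rao Problem in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\RG}{{\mathbf R}\Gamma_{\mathfrak m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\st}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\bigskip\noindent{\bf {\em Proof.}} }

\begin{document}

\begin{abstract}
We prove the minimality and uniqueness theorems of Lazarsfeld and Rao for Gorenstein liaison in every dimension and codimension, with the same bounds as for space curves. A general curve of large degree in $\PP^n$ is thus the only curve of least degree in its Gorenstein liaison class.

We then determine all Hilbert functions of graded Buchsbaum algebras with given local cohomology, find their largest Betti numbers, and prove a connectedness theorem for them. As a consequence, in codimension at least three, ascending biliaisons and deformations produce all non-ACM Buchsbaum schemes of a given type from minimal ones in exactly one case: curves with a one-dimensional Rao module.
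\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In this paper we ask how much of the structure of a liaison class of space curves survives in higher codimension. Lazarsfeld and Rao \cite{LR} proved that a curve in $\PP^3$ with index of speciality $e$ is minimal in its even liaison class if it lies on no surface of degree $e+3$, and is the only minimal curve if it lies on none of degree $e+4$. They also showed that the rest of the class arises from it by ascending biliaisons and deformations. This last property was later established for all non-ACM classes of codimension two \cite{BBM}, \cite{MDP}, \cite{N}.

In higher codimension one uses Gorenstein liaison, or the biliaison of generalized divisors defined by Hartshorne \cite{H}. He showed that standard determinantal schemes are reached from a linear space by ascending biliaisons. Without deformations this fails for other ACM schemes \cite{H3}, \cite{HSS}. Moreover the minimal curves in $\PP^4$ with a given Rao module need not form one family \cite{H3}, \cite{Le}. It remains to ask which schemes are minimal, which Hilbert functions occur, and whether everything ascends from a minimal scheme when deformations are allowed.

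Our first result $(2.1)$ is that both criteria of Lazarsfeld and Rao hold unchanged in any codimension, and extend to any dimension. It follows that a general curve of large degree in $\PP^n$ cannot be joined by Gorenstein links to any other curve of the same or smaller degree $(2.3)$. For $n=3$ this is the conjecture of Harris settled in \cite{LR}.

For arithmetically Buchsbaum schemes we answer all three questions. We prove analogues of three classical theorems on graded algebras, with the local cohomology held fixed: Macaulay's description of the Hilbert functions $(3.3)$, the Bigatti--Hulett--Pardue bound for the Betti numbers $(4.2)$, and Hartshorne's connectedness theorem $(4.4)$. The inequalities in $(3.3)$ come from the work of Novik and Swartz \cite{NS}; what we add is that they are sufficient. The case of codimension two was known \cite{A1}, \cite{GM}, \cite{C}, and Amasaki \cite{A2} found restrictions in higher codimension. Finally, in $(5.3)$ we show that the Lazarsfeld--Rao property, in a weak form allowing deformations, holds for curves with Rao module $k$, the case examined in \cite{H3}. It fails for every other non-ACM Buchsbaum type in codimension at least three.

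All of this rests on one observation. An artinian reduction of the coordinate ring contains an ideal which, as a module, depends only on the even liaison class.

\section{The deficiency ideal}

Let $k$ be an algebraically closed field, and let $R$ be the coordinate ring of $\PP^n$, with irrelevant ideal $\m$. We consider graded algebras $A=R/I$ of dimension $d\ge 1$ such that $M^i=H^i_\m(A)$ has finite length for $i<d$. We put $c=n+1-d$ and
\[
e=\max\{j\mid H^d_\m(A)_j\ne0\},\qquad D(A)=\tau^{<d}\,\RG(A).
\]
The complex $D(A)$ lives in the derived category of graded $R$-modules. Its cohomology modules are the $M^i$, and it has a natural map to $A$.

A {\em scheme} will mean an equidimensional locally Cohen--Macaulay closed subscheme $V\subseteq\PP^n$, and we apply the above notation to its coordinate ring $A_V$. Thus $\dim V=d-1$. For a curve, $D(V)$ is the Rao module placed in cohomological degree one.

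We use the definitions of \cite[\S3]{H}. In particular, $V'$ is obtained from $V$ by an {\em elementary biliaison of height} $t$ if both lie on an ACM scheme $X$ of one more dimension and $I_{V'}/I_X\cong(I_V/I_X)(-t)$. It is a {\em Gorenstein biliaison} if $X$ is generically Gorenstein, and is then an even Gorenstein liaison \cite[3.6]{H}. The first part of the next lemma is due to Schenzel \cite{S}. We write ${}^\vee$ for the graded $k$-dual.

\st{Lemma 1.1.} {\em If $V$ and $W$ are linked by an arithmetically Gorenstein scheme, then $D(V)\cong D(W)^\vee[-d]$ up to twist. If $V'$ is obtained from $V$ by an elementary biliaison of height $t$, then $D(V')\cong D(V)(-t)$.}

\pf Let $Y$ be the linking scheme and write $N^\dagger={\mathbf R}\mathrm{Hom}_{A_Y}(N,A_Y)$. Then $H^0(A_W^\dagger)=I_V/I_Y$. By local duality $Q=\tau^{\ge1}A_W^\dagger$ is a twist of $D(W)^\vee[-d]$, so its cohomology has finite length and lies in degrees $<d$. The maps $I_V/I_Y\to A_W^\dagger\to A_Y$ give a triangle
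\[
Q\to A_V\to (I_W/I_Y)^\dagger\to Q[1].
\]
The third term has local cohomology only in degree $d$. Hence $Q\cong D(V)$.

For a biliaison on $X$ we have $H^i_\m(A_X)=0$ for $i\le d$, so that $D(V)\cong\tau^{<d}\bigl(\RG(I_V/I_X)[1]\bigr)$, and likewise for $V'$.

\st{Definition.} A non-ACM scheme $V$ is {\em minimal} in its class (for biliaison, Gorenstein biliaison, or even Gorenstein liaison) if no $V'$ in the class has $D(V')\cong D(V)(-t)$ with $t<0$.

\bigskip
Now choose linear forms $x=x_1,\dots,x_d$ that are a system of parameters for $A$, and complete them to coordinates by $z_1,\dots,z_c$. Put
\[
S=k[x],\qquad P=k[z],\qquad B=A/(x)A,
\]
and let $\n$ be the irrelevant ideal of $P$. Let $K$ be the Koszul complex of $R$ on $x$, in cohomological degrees $-d,\dots,0$. We denote length by $\ell$.

\st{Proposition 1.2.} {\em Let $\Sigma=H^0(D(A)\otimes K)$.}
\begin{itemize}
\item[(a)] {\em The natural map $\Sigma\to B$ is injective.}
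\item[(b)] {\em $\Sigma_j=B_j$ for $j>e+d$.}
\item[(c)] {\em $\deg A=\ell(B)+\sum_{i\ge1}(-1)^i\ell\bigl(H^{-i}(D(A)\otimes K)\bigr)$.}
\end{itemize}

\pf Let $H=H^d_\m(A)$. Tensor the triangle $D(A)\to\RG(A)\to H[-d]$ with $K$. The middle term becomes $A\otimes K$, because that complex has cohomology of finite length. The complex $H[-d]\otimes K$ begins in degree $0$, with the term $H(-d)$. So we get an exact sequence
\[
0\to\Sigma\to B\to H(-d)
\]
and isomorphisms $H^{-i}(D(A)\otimes K)\cong H_i(x;A)$ for $i\ge1$. This proves (a) and (b). Since $\deg A$ is the Euler characteristic of the Koszul homology, (c) follows too.

\bigskip
We call $\Sigma$ the {\em deficiency ideal}. For Buchsbaum rings it appears in Goto's paper \cite{G1}. By $(1.1)$, the module $\Sigma$ up to twist, and the number $\ell(B)-\deg A$, are the same for any two schemes of a class, provided we use the same $x$ for both.

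\section{The theorem of Lazarsfeld and Rao}

\st{Theorem 2.1.} {\em Let $V$ be a scheme of codimension $c\ge2$, and let $a$ be a positive integer with $a>e+d$. Let $V'$ be a scheme of the same dimension with $D(V')\cong D(V)(-t)$, for example any member of the biliaison class or the even Gorenstein liaison class of $V$.}
\begin{itemize}
\item[(a)] {\em If $V$ lies on no hypersurface of degree $a$, then $t\ge0$ and $\deg V'\ge\deg V+t$. In particular $V$ is minimal.}
\item[(b)] {\em If $V$ lies on no hypersurface of degree $a+1$, and $t=0$, then $V'=V$.}
\end{itemize}

\pf Take $x$ general, and use primes for the objects belonging to $V'$. Put $p_j=\dim P_j$ and $b_j=\dim B'_j$. Since $\Sigma'\cong\Sigma(-t)$, we have by $(1.2)$
\begin{equation}
b_{j+t}\ge\dim B_j\qquad\text{for } j\ge a.\tag{$*$}
\end{equation}

(a) Here $B_a=P_a$. In particular $\Sigma\neq0$, so $V$ is not ACM. By $(*)$ we have $p_{a+t}\ge p_a$, and as $c\ge2$ this forces $t\ge0$.

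The ratio $b_j/p_j$ is nonincreasing. To see this we may assume that $B'$ is defined by monomials. Count the pairs $(v,z_iv)$ of monomials nonzero in $B'$, with $\deg v=j$, weighting each by the exponent of $z_i$ in $z_iv$. This gives $(j+1)b_{j+1}\le(j+c)b_j$, which is the assertion. The ratio $p_{j+t}/p_j$ is also nonincreasing, so for $0\le j\le a$ we obtain
\[
b_{j+t}\ge \frac{p_{j+t}}{p_{a+t}}\,b_{a+t}\ge\frac{p_{j+t}}{p_{a+t}}\,p_a\ge p_j.
\]
Thus $(*)$ holds for all $j\ge0$. Also $b_0,\dots,b_{t-1}$ are positive. Hence $\ell(B')\ge\ell(B)+t$, and we conclude by $(1.2c)$.

(b) By $(*)$ we have $B'_{a+1}=P_{a+1}$. Since $x$ is general, $I'$ contains no nonzero form of degree $\le a+1$.

Complete the map $D(V)\to A$ to a triangle
\[
D(V)\to A\to\Gamma\to D(V)[1].
\]
Then $\RG(\Gamma)\cong H[-d]$, where $H=H^d_\m(A)$. By local duality $\Ext^i_R(\Gamma,R)=0$ for $i\ne c$, and in particular for $i=1$. So $\Ext^1(\Gamma,A')_0$ embeds in $\Ext^2(\Gamma,I')_0$.

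Let $G_\bullet$ be the minimal free resolution of the complex $\Gamma$. Computing with the Koszul complex on all the variables, we find
\[
G_2\otimes k\cong\mathrm{Tor}_2^R(\Gamma,k)\cong\mathrm{Tor}^R_{d+2}(H,k).
\]
So $G_2$ is generated in degrees $\le e+d+2\le a+1$, and $\mathrm{Hom}(G_2,I')_0=0$. Therefore $\Ext^1(\Gamma,A')_0=0$.

It follows that the map $D(V)\cong D(V')\to A'$ extends to a map $A\to A'$ of degree $0$. This is nonzero, because it is bijective on $H^i_\m$ for $i<d$. Hence $I\subseteq I'$. Then $H^d_\m(A')$ is a quotient of $H$, so $e'\le e$. Now $V'$ satisfies the same hypotheses as $V$, and by symmetry $I'\subseteq I$.

\st{Remark 2.2.} For curves, with $a=e+3$, the theorem says that a curve in $\PP^n$ on no hypersurface of degree $e+3$ is minimal, and that a curve on no hypersurface of degree $e+4$ is determined by its graded Rao module. Neither bound can be lowered. A smooth rational quartic in $\PP^3$ has $e=-1$ and is not minimal. General rational quintics in $\PP^3$ lie on no quadric and depend on $20$ parameters, while their Rao modules, with Hilbert function $(2,1)$, depend on at most $4$.

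\st{Corollary 2.3.} {\em For each $n\ge3$ there is an integer $\delta_0$ with the following property. Let $C\subseteq\PP^n$ be a curve of maximal rank and degree $\delta\ge\delta_0$, with $H^1({\mathcal O}_C(2))=0$. Then every other curve in the Gorenstein liaison class of $C$, even or odd, has degree greater than $\delta$.}

\pf Let $s$ be the least degree of a hypersurface containing $C$. For $j\ge\max(s,2)$, maximal rank gives
\[
\binom{j+n}{n}>h^0({\mathcal O}_C(j))\ge(j-2)\delta .
\]
So $s$ tends to infinity with $\delta$. Since $e\le1$, the even class is covered by $(2.1)$ as soon as $s\ge6$. Furthermore, for $s$ large,
\[
\ell(B)\ge\binom{s+n-2}{n-1}=\frac{ns}{(s+n)(s+n-1)}\binom{s+n}{n}>2\delta .
\]

Let $W$ be in the odd class, let $M$ be the Rao module of $C$, and put $k_i=\ell(H_i(x;M))$. Then $k_1=k_0+k_2$, and $\delta=\ell(B)-k_2$ by $(1.2c)$, so $k_2>\delta$. The Rao module of $W$ is a twist of $M^\vee$, and for it $k_0$ and $k_2$ change places. So $(1.2)$ gives $\deg W\ge k_1-k_0=k_2>\delta$.

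\st{Remark 2.4.} In characteristic zero, the general nonspecial curve of genus $g$ and degree $\delta\ge g+n$ in $\PP^n$ has maximal rank \cite{BE}. So $(2.3)$ applies to it whenever $\delta\ge\delta_0$, whatever the genus.

\section{Buchsbaum algebras}

We need two standard facts. First, $A$ is Buchsbaum if and only if $\Ext^i_R(k,A)\to H^i_\m(A)$ is surjective for all $i<d$ \cite[Ch.~I, \S2]{SV}. Viewing elements of $\Ext^i_R(k,A)$ as maps $k[-i]\to D(A)$, we can restate this as
\[
\m M^i=0\quad\text{for } i<d,\qquad\text{and}\qquad D(A)\cong\bigoplus_{i<d} M^i[-i].
\]
Second, a graded Buchsbaum $S$-module of dimension $d$ is a direct sum of twists of the syzygy modules $E_0=k,E_1,\dots,E_d=S(-d)$ of $k$ over $S$ \cite{G2}. For $i<d$ the Koszul complex gives an exact sequence
\[
0\to E_{i+1}\to\textstyle\bigwedge^iS_1\otimes S\to E_i\to0,
\]
and the only local cohomology of $E_i$ below $d$ is $H^i=k$, in degree $0$. A scheme is called Buchsbaum if its coordinate ring is.

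\st{Definition.} A {\em type} is a sequence $M=(M^0,\dots,M^{d-1})$ of finite-dimensional graded vector spaces. The type of a Buchsbaum algebra is its local cohomology. For a type $M$ put
\[
\Lambda(M)=\bigoplus_i\textstyle\bigwedge^iS_1\otimes M^i,\quad
\displaystyle E(M)=\bigoplus_i E_i\otimes M^i,\quad N(M)=\bigoplus_iE_{i+1}\otimes M^i,
\]
so that $E(M)=(\Lambda(M)\otimes S)/N(M)$. Let
\[
\sigma_j=\dim\Lambda(M)_j=\sum_{i<d}\binom di\dim M^i_{j-i}.
\]

A {\em pair} consists of proper homogeneous ideals $J\subseteq J'$ of finite colength in $P$, with $\n J'\subseteq J$. A {\em framing} of type $M$ is a graded isomorphism $\varphi:\Lambda(M)\to J'/J$. It identifies $N(M)$ with an $S$-submodule of $(J'/J)\otimes S$. This submodule is killed by $\n$, so it is an ideal of $(P/J)\otimes S$. We define the {\em model} of the framed pair to be
\[
A(J,J',\varphi)=\bigl((P/J)\otimes S\bigr)/N(M).
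\]

\st{Lemma 3.1.} {\em The model is a Buchsbaum algebra of dimension $d$ and type $M$, with artinian reduction $P/J$. If $M^0=0$, it is the coordinate ring of a scheme.}

\pf Call it $A$. There is an exact sequence of $R$-modules
\[
0\to E(M)\to A\to(P/J')\otimes S\to0 ,
\]
where $\n$ kills $E(M)$. The last term is Cohen--Macaulay of dimension $d$. Hence $D(A)\cong\tau^{<d}\RG E(M)\cong\bigoplus M^i[-i]$. The reduction is $P/J$ because $N(M)$ lies in the ideal generated by $x$. If $M^0=0$, then $A$ is a torsion-free $S$-module, locally free away from the origin, which gives the last assertion.

\st{Lemma 3.2.} {\em Let $A$ be Buchsbaum of type $M$. Then $A\cong E(M)\oplus F$ as an $S$-module, with $F$ free. Under any such isomorphism $\Sigma$ is the summand $\Lambda(M)$ of $B$, and $\m\Sigma=0$.}

\pf The algebra $A$ is a Buchsbaum $S$-module, so it is a sum of syzygy modules. Comparison of local cohomology identifies the nonfree part as $E(M)$. The map $\Sigma\to B$ can be formed over $S$, and it respects direct sums. The free summand contributes nothing, so $\Sigma\subseteq E(M)/(x)E(M)=\Lambda(M)$. On the other hand $D(A)\cong\bigoplus M^i[-i]$ gives an isomorphism of $R$-modules $\Sigma\cong\bigoplus H_i(x;M^i)=\Lambda(M)$.

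\bigskip
So $A$ determines a framed pair, by $B=P/J$ and $\Sigma=J'/J$. Writing $h_j=\dim B_j$, we have the equality of Hilbert series
\begin{equation}
H_A(T)=\frac{\sum_jh_jT^j}{(1-T)^d}-H_{N(M)}(T).\tag{$**$}
\end{equation}
For a given type, therefore, $h$ and the Hilbert function of $A$ determine each other.

Recall Macaulay's theorem \cite[\S4.2]{BH}. If $j\geq 1$ and a subspace $U\subseteq P_j$ has codimension $b$, then $P_1U$ has codimension at most $b^{\langle j\rangle}$. If $U$ is a lexicographic segment, then so is $P_1U$, and equality holds.

\st{Theorem 3.3.} {\em Let $M$ be a type and $h=(h_0,h_1,\dots)$ a sequence of integers, almost all zero. There is a Buchsbaum quotient of $R$ of dimension $d$ and type $M$ with the Hilbert series $(**)$ if and only if $h_0=1$, $h_1\le c$, $\sigma_j=0$ for $j\le0$, and
\[
\sigma_j\le h_j,\qquad h_{j+1}\le(h_j-\sigma_j)^{\langle j\rangle}\qquad\text{for all } j\ge1 .
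\]
Its degree is $\sum_jh_j-\sum_i\binom{d-1}{i}\dim M^i$.}

\pf Suppose $A$ exists. If $\Sigma$ contained $1$, then $B=k$ by $(3.2)$, so $A=S$ and $\Sigma=0$, which is absurd. So $J'$ is indeed proper, and $\sigma_j=0$ for $j\le0$. The space $J'_j$ has codimension $h_j-\sigma_j$, and $P_1J'_j\subseteq J_{j+1}$. The inequalities follow.

Conversely, let $L_j\subseteq L'_j$ be the lexicographic segments in $P_j$ of codimensions $h_j$ and $h_j-\sigma_j$. The inequalities say that $P_1L'_j\subseteq L_{j+1}$. Hence $L$ and $L'$ are ideals and form a pair. Choose any framing and apply $(3.1)$. The degree is read off from $(**)$, since $E_{i+1}$ has rank $\binom{d-1}{i}$.

\bigskip
We call the algebras $A(L,L',\varphi)$ {\em lexicographic models}.

\st{Corollary 3.4.} {\em A type $M$ occurs in codimension $c$ if and only if $\sigma_j=0$ for $j\le0$ and the recursion
\[
u_1=c,\qquad u_{j+1}=(u_j-\sigma_j)^{\langle j\rangle}
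\]
has $u_j\ge\sigma_j$ at every step.}

\pf Any $h$ as in $(3.3)$ satisfies $h_j\le u_j$. Conversely, take $h_j=u_j$ up to the last nonzero $\sigma_j$, and zero afterwards.

\st{Example 3.5.} The module $k^m$, with $m\geq1$, placed in degree $t$, is the Rao module of a curve in $\PP^n$ if and only if $t\ge0$ and $2m\le\binom{t+n-1}{n-2}$. For $m=1$, $t=0$, $n=4$, the possible sequences $h$ are $(1,2)$ and $(1,3,1,\dots,1)$. There is one for each degree $\ge2$, in agreement with \cite{H3}.

\st{Example 3.6.} Let $M\neq0$, let $w=\sum\sigma_i$, and let $j$ be the first index with $\sigma_j\ne0$. If $c=2$, then $u_j=j+1$. Since $b^{\langle i\rangle}=b$ for $b\le i$, the condition of $(3.4)$ becomes $j\ge w-1$. For curves this is the bound of \cite{A1} and \cite{GM}.

\section{Deformations}

By a {\em deformation} we mean a flat family of graded quotients of $R$, over an irreducible variety, whose closed fibers are all Buchsbaum with the same Hilbert function and the same type. The next result is a graded form of Goto's theorem on the associated graded rings of parameter ideals \cite{G1}.

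\st{Proposition 4.1.} {\em Every Buchsbaum algebra $A$ specializes, in a deformation whose other fibers are isomorphic to $A$, to the model of its framed pair.}

\pf Substitute $\epsilon x$ for $x$ and let $\epsilon$ tend to $0$. The flat limit is $\mathrm{gr}_{(x)}A$, a quotient of $B\otimes S$. The kernel can be computed over $S$, one summand of $(3.2)$ at a time. The free summand contributes nothing. Since $E_i$ is generated in a single degree, $\mathrm{gr}_{(x)}E_i=E_i$. So the kernel is $N(M)$, and we apply $(3.1)$.

\st{Theorem 4.2.} {\em Among the Buchsbaum quotients of $R$ with a given Hilbert function and type, the lexicographic models have the largest graded Betti numbers.}

\pf By $(4.1)$ and semicontinuity we need only compare models. The sequence
\[
0\to N(M)\to(P/J)\otimes S\to A\to0
\]
is homogeneous also for the degree in $x$. For this grading $\mathrm{Tor}^R(N(M),k)$ lies in positive degrees, and $\mathrm{Tor}^R((P/J)\otimes S,k)$ in degree $0$. Hence
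\[
\beta^R_{ij}(A)=\beta^P_{ij}(P/J)+\beta^R_{i-1,j}(N(M)).
\]
The second term depends only on $M$. The first is largest when $J$ is lexicographic, by the theorem of Bigatti, Hulett and Pardue \cite{P}.

\bigskip
For connectedness we use distractions, as in \cite{H1} and \cite{P}. Choose linear forms $L_{i,r}\in P$, for $1\le i\le c$ and $r\ge0$, such that $L_{1,r_1},\dots,L_{c,r_c}$ is a basis of $P_1$ for all $r_1,\dots,r_c$. The {\em distraction} $\theta$ is the linear map with
\[
\theta(z_1^{a_1}\cdots z_c^{a_c})=\prod_i\prod_{r<a_i}L_{i,r}.
\]
We have $P_1\theta(u)=\theta(P_1u)$ for every monomial $u$. So $\theta$ is bijective and carries monomial pairs to pairs. Only finitely many $L_{i,r}$ matter for a given pair, so we may regard the distractions as an open subset of an affine space.

\st{Lemma 4.3.} {\em Any pair is joined to the lexicographic pair with the same Hilbert functions by a chain of flat families of pairs over irreducible varieties.}

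\pf We follow Pardue's method for one ideal. Passing to lexicographic initial ideals is a flat specialization and preserves the condition $\n J'\subseteq J$. So we may assume the pair is monomial.

Order the monomial subspaces of $P_j$ of a given dimension so that the greater of two contains the largest monomial at which they differ. Then $\ini(U)$ is the greatest one whose Pl\"ucker coordinate on $U$ is nonzero. So for $\theta$ general and $\theta_0$ arbitrary we have $\ini(\theta J)_j\ge\ini(\theta_0J)_j$, and in particular $\ini(\theta J)_j\ge J_j$. The same holds for $J'$. Replace the pair by $(\ini\theta J,\ini\theta J')$ repeatedly, until it no longer changes. It remains to prove that a monomial ideal $J$ with $\ini(\theta_0J)_j\le J_j$ for all $\theta_0$ and $j$ is lexicographic. In the distractions below, $L_{i,r}=z_i$ unless otherwise stated.

First take $L_{i,0}=z_i+z_l$, for one pair $l<i$. Then $\theta_0$ is unitriangular, so $\ini(\theta_0J)\ge J$, and equality must hold. Thus $uz_l/z_i\in J$ for each monomial $u\in J$ divisible by $z_i$.

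Suppose $J_j$ is not a lexicographic segment. Let $u$ be the largest monomial of degree $j$ not in $J$, and $v$ the largest monomial of $J_j$ below $u$. Let $z_a$ be the first variable at which they differ. By the property just proved and the choice of $v$, we have
\[
v=y\,z_{a+1}^{\,b+q+1},\qquad u=y\,z_a\,z_{a+1}^{\,b}\,y_1\cdots y_q ,
\]
where $y$ is a monomial in $z_1,\dots,z_a$, and the $y_r$ are among $z_{a+2},\dots,z_c$. Take $L_{a+1,b}=z_{a+1}+z_a$ and $L_{a+1,b+r}=z_{a+1}+y_r$. This $\theta_0$ preserves the span $U\subseteq J_j$ of the monomials greater than $u$. Modulo $U$, the leading term of $\theta_0(v)$ is $u$. Hence $\ini(\theta_0J)_j>J_j$, a contradiction.

\st{Theorem 4.4.} {\em Any two Buchsbaum quotients of $R$ with the same Hilbert function and type are joined by a chain of deformations.}

\pf By $(4.1)$ we may assume both are models. Over a flat family of pairs the spaces $(J'/J)_j$ form vector bundles, so the framings form a principal bundle under $\prod GL(\sigma_j)$. This is irreducible if the base is, and by $(3.1)$ and $(**)$ the models form a deformation over it. Now apply $(4.3)$.

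\section{Ascending biliaison}

From now on $M^0=0$ and $c\ge2$, so that models are schemes. For a pair $\Pi=(J,J')$, a form $f$ and an ideal $I$, we write $f\Pi+I$ for $(fJ+I,fJ'+I)$.

\st{Definition.} A Buchsbaum scheme $V$ is {\em derived from} $V_0$ if one can pass from $V_0$ to $V$ by finitely many deformations and elementary biliaisons of height $\ge0$, in any order.

\bigskip
The Lazarsfeld--Rao property of a class implies that each of its members is derived from a minimal member.

\st{Lemma 5.1.} {\em Let $(J,J')$ and $(K,K')$ be pairs, and let $Z\subseteq\PP^{c-1}$ be a nonempty finite set with $I_Z\subseteq J\cap K$. Suppose there is an isomorphism $(J'/I_Z)(-t)\cong K'/I_Z$ carrying $J/I_Z$ onto $K/I_Z$. Then, for corresponding framings, the models are related by an elementary Gorenstein biliaison of height $t$.

This applies in particular to $\Pi$ and $l\Pi+I_Z$, with $t=1$, if $I_Z\subseteq J$ and $l$ is a linear form vanishing at no point of $Z$.}

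\pf The ideal $I_ZR$ defines a reduced ACM scheme $X$ of codimension $c-1$. The ideal of the first model in $X$ is the kernel of $(J'/I_Z)\otimes S\to E(M)$, and similarly for the second. The given isomorphism identifies these kernels.

\st{Lemma 5.2.} {\em If $V$ is derived from $V_0$, then $\dim(A_V)_j\ge\dim(A_{V_0})_j$ for all $j$.}

\pf For a biliaison of height $t\geq0$ on $X$ we have $(I_V/I_X)_j\cong(I_{V_0}/I_X)_{j-t}$. This embeds in $(I_{V_0}/I_X)_j$ by a power of a general linear form. Deformations do not change the Hilbert function.

\st{Theorem 5.3.} {\em Let $c\ge3$ and let $M\ne0$ be a type with $M^0=0$.}
\begin{itemize}
\item[(a)] {\em Suppose $d=2$ and $\dim M^1=1$. Then every curve whose type is a twist of $M$ is derived, using only Gorenstein biliaisons and deformations, from a curve with Rao module in degree $0$. The latter is minimal.}
\item[(b)] {\em In every other case there is a Buchsbaum scheme of codimension $c$, whose type is a twist of $M$, that is not derived from any minimal member of its class. This holds for biliaison, Gorenstein biliaison and even Gorenstein liaison alike.}
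\end{itemize}

\pf Let $w=\sum\sigma_i$. Then $w=2$ in case (a), and $w\ge3$ otherwise.

(a) Say $\sigma_j=2$. By $(3.3)$ we have $j\ge1$, and for $j=1$ the Rao module is in degree $0$ and the curve is minimal. Let $j\ge2$. By $(4.4)$ and induction, it suffices to find one curve with the given Hilbert function and type that is obtained by a Gorenstein biliaison of height $1$.

We first find a monomial pair $(J,J')$, with the right Hilbert functions, such that the two monomials spanning $J'/J$ have a common variable. In the lexicographic pair $(L,L')$ they are consecutive, so have the form
\[
u=y\,z_az_c^{\,q},\qquad v=y\,z_{a+1}^{\,q+1}.
\]
This pair will do unless $y=1$ and $a+1<c$. In that case $L_j+ku=(z_1,\dots,z_a)_j$. Let $\pi$ exchange $z_{a+1}$ and $z_c$. Put $J_i=\pi L_i$ for $i\le j$ and $J_i=L_i$ for $i>j$, and let $J'=J+k\,\pi u+kv$. Then $J'_j=L'_j$, so $(J,J')$ is a pair, and $z_{a+1}$ divides both $\pi u$ and $v$.

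Call the common variable $z$. Since $j\ge2$ we have $z\notin J'$, so $\Pi=(J:z,\,J':z)$ is a pair. Let $J_0$ be generated by the monomials of $J$ not divisible by $z$. Then $(J,J')=z\Pi+J_0$. Choose distinct scalars $\lambda_0,\lambda_1,\dots$, and let $\theta$ be the distraction that leaves $z$ alone and has $L_{i,r}=z_i-\lambda_rz$ for the other variables. Then $\theta J_0$ is the ideal of a finite set $Z$ outside $z=0$. It has one point $(\lambda_{a_i})_i$ for each monomial $\prod z_i^{a_i}\notin J_0$ in the other variables \cite{H1}. So $\theta(J,J')=z\,\theta\Pi+I_Z$, and $(5.1)$ applies.

(b) We may assume $c=3$, since the schemes and biliaisons to be constructed can be placed in a linear subspace. Put $j=w-1$, and twist $M$ so that its first nonzero $\sigma_i$ is $\sigma_j$. We will construct a scheme $V$ of type $M$ with $h_1\le2$, joined by Gorenstein biliaisons to a scheme of type $M(1)$. This will suffice. Indeed, if $V$ is derived from $V_0$, then $V_0$ has $h_1\le2$ by $(5.2)$. By $(3.6)$ its type is then $M(-t)$ with $t\ge0$, so it is not a minimal member of the class of $V$.

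\medskip
{\em Step 1. The scheme $V$.} In $\PP^2$ let
\[
Y=\{(1:\lambda_a:\lambda_b)\mid a,b\geq0,\ a+b\le j\}.
\]
Row $b$ consists of $j+1-b$ points on the line $l_b=z_3-\lambda_bz_1=0$. Let $Y_b$ be the union of rows $0,\dots,b$. A form of degree $\le j$ vanishing on $Y_b$ is divisible in turn by $l_0,\dots,l_b$. Hence evaluation $P_j\to k^Y$ is injective, and so bijective.

Row $0$ has $w$ points. Give each an integer $\nu(p)\ge j$, the value $i$ being taken $\sigma_i$ times. For $t=0,1$ define a pair $\Pi(b,t)=(J,J')$ as follows. A form of degree $i+t$ belongs to $J$ (resp.\ $J'$) if it vanishes at the points of $Y_0$ with $\nu(p)\ge i$ (resp.\ $\nu(p)>i$) and, in case $i\le j$, also on $Y_b-Y_0$. The points of $Y$ impose independent conditions in degrees $\ge j$, so this pair has a framing of type $M(-t)$.

Let $V$ be a model of $\Pi(0,0)$. Here $l_0\in J$, so $h_1\le2$.

\medskip
{\em Step 2. Adding the rows.} Looking at values on $Y_b$, we see that
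\[
\Pi(b,1)=z_1\Pi(b,0)+I_{Y_b}.
\]
We claim that for $1\le b\le j$ there is a finite set $Z\supseteq Y_{b-1}$, disjoint from the line $l_b=0$, with
\[
\Pi(b,1)=l_b\,\Pi(b-1,0)+I_Z .
\]
Let $\mu_0,\mu_1,\dots$ be the sequence $\lambda$ with $\lambda_b$ left out. Put $m_a=j+2-a$ for $0\le a\le j-b$, and $m_a=j+1-a$ for $j-b<a\le j+1$. Let $Z$ consist of the points $(1:\lambda_a:\mu_r)$ with $r<m_a$. It contains $Y_{b-1}$. As in (a), its ideal is generated by the forms
\[
F_a=\prod_{r<a}(z_2-\lambda_rz_1)\prod_{r<m_a}(z_3-\mu_rz_1),\qquad 0\le a\le j+1 .
\]
Those with $a\le j-b$ have degree $j+2$. The others have degree $j+1$ and vanish on row $b$. So if $\Pi(b,1)=(J,J')$, then $I_Z\subseteq J$.

Clearly $(J:l_b,\,J':l_b)=\Pi(b-1,0)$. It therefore remains to show that each form $f\in J'$ is congruent modulo $l_b$ to an element of $I_Z$. If $\deg f\le j$, then $f$ vanishes on $Y_b$ and is divisible by $l_b$. Modulo $l_b$, the form $F_a$ is a nonzero multiple of $z_1^{m_a}\prod_{r<a}(z_2-\lambda_rz_1)$. So the $F_a$ span the binary forms of degree $j+1$ vanishing on row $b$, and they generate all binary forms of higher degree. This proves the claim.

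By $(5.1)$, $V$ is joined by Gorenstein biliaisons to a model of $\Pi(j,0)$.

\medskip
{\em Step 3. Biliaisons of height zero.} Now write $\Pi(j,0)=(J,J')$. Let $Y^+=\{p\in Y_0\mid\nu(p)>j\}$, and let $U\subseteq P_j$ be the space of forms vanishing on $Y^+$. We have $J_i=0$ for $i\le j$ and $J'_i=0$ for $i<j$. In degrees $>j$, both ideals are defined by vanishing on subsets of $Y^+$. The remaining piece $J'_j$ is a subspace of $U$ of dimension $\sigma_j$. Replacing it by any other such subspace $W$ gives a pair $\Pi_W$.

Let $Z\supseteq Y^+$ be a finite set outside $z_1=0$ for which $P_j\to k^Z$ is bijective. Then $I_Z\subseteq J$. The torus $(k^*)^Z$ acts on the module $(P/I_Z)_{\ge j}$ by scaling the values at the points. An element $g$ carries $\Pi_W$ to $\Pi_{gW}$, so these are related by $(5.1)$. The image of this torus in $GL(U)$ is a maximal torus $T_Z$.

The tori $T_Z$ generate $GL(U)$. Indeed, they generate a closed subgroup $G$. Let $u_p$, for $p\in Y-Y^+$, be the basis of $U$ dual to the evaluations, so that $T_Y$ is diagonal. Take $Z$ general and $q\in Z-Y^+$, and let $u\ne0$ vanish on $Z-\{q\}$. The Lie algebra of $T_Z$ contains the operator $f\mapsto f(q)u$, whose matrix entries are $u(p)u_{p'}(q)$. Each entry is nonzero, because $u(p)\neq0$ and $u_{p'}(q)\ne0$ are nonempty open conditions on $Z$. The Lie algebra of $G$ is stable under $T_Y$, so it contains every root space, and $G=GL(U)$.

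Hence $V$ is joined to a model of $\Pi_W$ for every $W$.

\medskip
{\em Step 4. Descent.} Since $w\ge3$, the forms of degree $j-1=w-2$ vanishing on $Y^+$ span a space of dimension at least
\[
\binom w2-(w-\sigma_j)\ge\sigma_j .
\]
Choose a subspace $W_0$ of dimension $\sigma_j$, and take $W=z_1W_0$. Let $\Pi^-$ be obtained from $\Pi_W$ by taking the colon of both ideals with $z_1$. It is a pair, and its ideals contain $I_Y$. Multiplication by $z_1$ on $P/I_Y$ is injective, and bijective from degree $j$ on. Hence $\Pi_W=z_1\Pi^-+I_Y$. By $(5.1)$, $V$ is joined to a model of $\Pi^-$, which has type $M(1)$.

\st{Corollary 5.4.} {\em Let $C\subseteq\PP^3$ be any Buchsbaum curve, smooth or not, whose Rao module has dimension at least $2$. Regarded as a curve in $\PP^n$, with $n\ge4$, it is not derived from a minimal curve of its even Gorenstein liaison class.}

\pf The curve $V$ of $(5.3b)$ lies in a $\PP^3$. By Rao's theorem \cite{R} it is evenly linked there to $C$. So the class of $C$ contains a curve of type $M(1)$. As $C$ has $h_1\le2$, the argument at the beginning of (b) applies to it.

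\st{Example 5.5.} The failure is not confined to degenerate curves. Take the Rao module $k^3$, concentrated in one degree, in $\PP^4$. Then $w=6$ and $Y^+$ is empty. Steps 3 and 4 can be repeated as long as $\dim P_{j-1}\ge6$, and they end at a curve with $\sigma_2=6$. By $(3.3)$ this curve is minimal, and every minimal curve of the class has $h=(1,3,6)$, so lies on no quadric. But the class contains a model of $\Pi(1,0)$, which is nondegenerate and lies on the quadric $l_0l_1=0$. By $(5.2)$ it is not derived from a minimal curve.

\st{Remark 5.6.} For $M=0$, the argument of $(5.3a)$ shows that every ACM scheme is derived from a linear space. This is essentially contained in the work of Migliore and Nagel \cite{MN}, where the use of distractions to make a basic double link Gorenstein also appears.

\section{Conclusion}

The two halves of the work of Lazarsfeld and Rao fare differently in higher codimension. Their criteria for minimality and uniqueness are unaffected. Their description of the rest of the class fails for almost every Buchsbaum type, and for a numerical reason that no deformation can remove. To carry its cohomology in the lowest possible degrees, a scheme needs many nonzero forms of low degree. Other members of its class need fewer, while an ascending biliaison can only increase their number.

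Several questions are not settled here. Our models are nonreduced, and we do not know which of the Hilbert functions in $(3.3)$ belong to reduced or to smooth schemes. The deformations in $(4.4)$ and $(5.3a)$ preserve the complex $D(V)$, but we have not shown that they stay in one Gorenstein liaison class. For $M=0$ that is the question whether every ACM scheme is glicci, which we do not address. Finally, for an arbitrary Rao module $M$, Proposition $1.2$ says that $H_1(x;M)$ must be isomorphic to an ideal in an artinian quotient of $P$. When $\m M=0$ this condition is also sufficient, by $(3.1)$, and it would be interesting to know for which other modules it is.

\end{document}
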